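\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\R {{\mathbb R}}
\def\Z {{\mathbb Z}}
\def\flux {{\rm flux}}
\def\inn {{\rm in}}
\def\cut {{\rm cut}}

\title{\bf Chip-Firing and Brill-Noether Existence for Graphs with Long Strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baker conjectured that a finite graph of genus $g$ has a divisor of degree $d$ and rank at least $r$ whenever $(r+1)(g-d+r)\leq g$. We show that a graph containing $N$ nested connected separators, crossed by $w$ edge-disjoint paths with $2\leq w\leq N$, has such a divisor whenever $(r+1)(g-d+r)\leq c\,wN$. The constant $c>0$ is absolute, and nothing is assumed about edge lengths or about the rest of the graph. In particular, the conjecture holds in all ranks, up to an absolute constant, for every subdivision of every rectangular, cylindrical or toroidal grid. The proof is combinatorial. Its main ingredient is a method for gluing special divisors across cuts with arbitrarily many edges.
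\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $G$ is a finite connected graph of genus $g=|E(G)|-|V(G)|+1$. Multiple edges are permitted and loops are not. Further notation is collected in Section~\ref{sec:notation}.

A {\it divisor} is an element of $\Z^{V(G)}$, and its {\it degree} is the sum of its entries. Two divisors are {\it equivalent} if they differ by chip-firing moves, that is, by an integer combination of rows of the Laplacian.

\begin{definition}
The rank $r(D)$ of a divisor $D$ is one less than the smallest degree of a divisor $E\geq 0$ such that $D-E$ is equivalent to no nonnegative divisor.
\end{definition}

With $K(v)=\deg(v)-2$, the Riemann-Roch theorem of Baker and Norine~\cite{BN} states that
\begin{equation}\label{eq:RR}
r(D)-r(K-D)=\deg(D)+1-g.
\end{equation}
Amini and Manjunath~\cite{AM} and Asadi and Backman~\cite{AB} studied this formula for lattices and directed graphs, treating the rank as a distance to the set of extreme divisors. The formula does not say how large this distance can be. In degree $g-1$, for instance, it gives no lower bound at all.

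Baker's Brill-Noether existence conjecture~\cite[Conjecture 3.9(1)]{Bak} predicts a divisor of degree $d$ and rank at least $r$ whenever $(r+1)(g-d+r)\leq g$. Baker proved this for metric graphs by specializing from curves, and Christ and Ma~\cite{CM} bounded the subdivision which this argument requires. Subdivision can lower the gonality~\cite{DSW}, so these results do not transfer to $G$ itself. The conjecture is known in genus at most five~\cite{AR} and for special families such as chains of loops~\cite{CDPR,Pf1}. Manjunath~\cite{Man} recently proved it up to a constant factor, at and near degree $g-1$, for several families of expanders.

Expanders and chains are handled by opposite means. In an expander, all balanced cuts are large. In a chain, the pieces meet at cut vertices, so that they interact through a single integer and their divisors can be glued~\cite{Pf2}. A $w\times N$ grid with arbitrary edge lengths and $1\ll w\ll N$ has neither feature. Its transverse cuts are much smaller than the predicted rank $\sqrt{wN}$, and its pieces interact through $w$ integers. We treat graphs of this intermediate kind.

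\begin{definition}\label{def:strip}
A strip of length $N$ in $G$ consists of disjoint vertex sets $V_1,\dots,V_N$, called slices, and nonempty subsets $X_i\subseteq V_i$, called cores, such that
\begin{itemize}
\item[(i)] each core induces a connected subgraph;
\item[(ii)] every edge between different slices joins $V_i$ to $X_{i+1}$ for some $i$;
\item[(iii)] only $V_1$ and $V_N$ may have neighbors outside $V_1\cup\dots\cup V_N$.
\end{itemize}
The strip has width $w$ if it contains $w$ edge-disjoint paths from $X_1$ to $X_N$. We always take $2\leq w\leq N$, and we call $wN$ the area.
\end{definition}

Strips persist under arbitrary subdivision. New vertices on an edge inside $X_i$ are placed in $X_i$. Those on any other edge inside $V_i$, or on an edge from $V_i$ to $X_{i+1}$, are placed in $V_i$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Suppose that $G$ contains vertex-disjoint strips of areas $\alpha_1,\dots,\alpha_m$. Let $r\geq 0$ and $d$ be integers with $g-d+r\geq 1$, and suppose that
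$$\min\{r+1,\,g-d+r\}^2\leq c\min_i\alpha_i \qquad\hbox{and}\qquad (r+1)(g-d+r)\leq c\sum_i\alpha_i .$$
Then $G$ has a divisor of degree $d$ and rank at least $r$.
\end{theorem}

For a single strip, the first inequality follows from the second. When $g-d+r\leq 0$, every divisor of degree $d$ has rank at least $r$ by~(\ref{eq:RR}).

\begin{corollary}\label{cor:grid}
Let $G$ be any subdivision of a rectangular, cylindrical or toroidal grid. If $r\geq0$ and $(r+1)(g-d+r)\leq cg/5$, then $G$ has a divisor of degree $d$ and rank at least $r$.
\end{corollary}

These results fall short of Baker's conjecture in two ways. They apply only to graphs containing strips, and the constant is far from $1$. The proof gives $c=10^{-38}$, which we have not tried to optimize.

In Section~\ref{sec:flows} we bound the rank of the divisor of an orientation by counting the sources of certain flows. This is a form of Backman's description of rank by path reversals~\cite{Bac}. We then introduce {\it gates}, which force a flow to cross some cut in one direction only. At such a cut, one integer controls the flow on all the edges.

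In Section~\ref{sec:traps} we combine gates with a twisting operation to build {\it traps}, which are orientations forcing every flow of bounded size to have many sources. The arrangement of the twists is modeled on the rows of the tableaux describing special divisors on chains of loops~\cite{CDPR,Pf1}. The construction is recursive, and the costs of the gates at its successive stages form a convergent series. This is why the constant is independent of both $w$ and $N$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:special}, and Section~\ref{sec:examples} applies it to products and planar graphs.

\subsection{Basic Notations and Definitions}\label{sec:notation}

For a function $D$ on vertices, put $D(U)=\sum_{v\in U}D(v)$ and $\deg^+(D)=\sum_v\max\{D(v),0\}$. A vertex set is {\it connected} if it induces a connected subgraph.

Each edge gives two opposite {\it arcs}. A {\it flow} $Y$ is a real function on arcs which changes sign when an arc is reversed; no conservation law is assumed. We write $\partial Y(v)$ for the sum of $Y$ over the arcs leaving $v$, and $\partial_FY$ when only the arcs of a subgraph $F$ are used. The {\it number of sources} of $Y$ in $U$ is
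$$\sigma(U)=\sum_{v\in U}\max\{\partial Y(v),0\}.$$
For a function $f$ on vertices and an arc $e$ from $u$ to $v$, put $df(e)=f(v)-f(u)$.

An orientation $O$ determines the flow $\omega_O$ equal to $1/2$ on the arcs of $O$. It also determines the divisor $D_O=K/2-\partial\omega_O$, which has degree $g-1$ and entries ${\rm indeg}_O(v)-1$. For a subgraph $F$, let $\cut_F(U)$ be the number of edges of $F$ with exactly one end in $U$, and let $\inn_F(U)$ be the number of these which $O$ directs into $U$.

\section{Ranks of Divisors and Monotone Flows}\label{sec:flows}

\subsection{Preliminaries}

Call $f:V(G)\to\R$ {\it generic} if no two vertices have values differing by an integer. For such an $f$ and an orientation $O$, define the integer flow
$$Y=Y_{f,O}=\lfloor df\rfloor+\tfrac12-\omega_O .$$

\begin{lemma}\label{lem:rank}
Let $z$ be a divisor. If $\deg^+(\partial Y_{f,O}-z)\geq a$ for every generic $f$, then $r(D_O-z)\geq a-1$.
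\end{lemma}

\begin{proof}
By~\cite[Lemma 2.7 and Theorem 3.3]{BN}, $r(D)+1$ is the minimum of $\deg^+(D-\nu)$ over the divisors $\nu$ equivalent to $D_P$ for some acyclic orientation $P$. Write such a divisor as $\nu=K/2-\partial(\omega_P+d\psi)$ with $\psi$ integer valued. Choose an injection $\epsilon:V(G)\to(0,1)$ which increases along $P$. Then $f=\psi+\epsilon$ is generic and $\lfloor df\rfloor+\frac12=\omega_P+d\psi$. Hence $D_O-\nu=\partial Y_{f,O}$.
\end{proof}

If $df(e)>0$, then $Y(e)\geq0$, and $Y(e)\geq 1$ when $O$ points against $e$. Put $U_\tau=\{v:f(v)\leq\tau\}$, and let $\flux_\tau(F)$ be the sum of $Y$ over the arcs of $F$ leaving $U_\tau$. All terms of this sum are nonnegative, and
\begin{equation}\label{eq:flux}
\inn_F(U_\tau)\ \leq\ \flux_\tau(F)\ =\ (\partial_FY)(U_\tau\cap V(F))\ \leq\ \deg^+(\partial_FY).
\end{equation}
The {\it load} on $F$ is $\max_\tau\flux_\tau(F)$. It does not increase when we pass to a subgraph.

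Call an orientation of $F$ {\it balanced} if, for every $U$, at most $6\,\inn_F(U)$ of the edges counted by $\cut_F(U)$ are non-bridges of $F$.

\begin{lemma}\label{lem:balanced}
Every graph has a balanced orientation.
\end{lemma}

\begin{proof}
By Seymour's theorem~\cite{Sey}, a bridgeless graph has an orientation carrying a circulation with values in $\{1,\dots,5\}$. At most five times as many edges then leave a set as enter it. Apply this after deleting the bridges, and orient the bridges arbitrarily.
\end{proof}

Fix a strip of width $w$. For an interval $I=[p,q]$, let $V_I=V_p\cup\dots\cup V_q$ and let $G_I$ be the subgraph induced on $V_I$. For $i<j$, shorten each of the $w$ paths to the part between its first visit to $X_j$ and its last previous visit to $X_i$. This gives $w$ edge-disjoint paths from $X_i$ to $X_j$ inside $V_{[i,j-1]}\cup X_j$. The cores are connected and $w\geq2$, so no edge of these paths is a bridge of the subgraph induced on that set.

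A strip is {\it solid} if each core has at least two vertices and induces a $2$-edge-connected subgraph.

\begin{lemma}\label{lem:solid}
A strip of length $N\geq4$ and area $\alpha$ contains a solid strip of area at least $\alpha/9$.
\end{lemma}

\begin{proof}
Let $M=\lfloor N/2\rfloor$. For $1\leq k\leq M$, let $H_k$ be the subgraph induced on $V_{2k-1}\cup X_{2k}$. As we have just seen, some $2$-edge-connected component $X'_k$ of $H_k$ meets both $X_{2k-1}$ and $X_{2k}$. A component of $H_k-X'_k$ is joined to $X'_k$ by at most one edge. It cannot meet both of these disjoint connected cores, since each would have to contain that edge.

Let $P_k\subseteq V_{2k-1}$ be the union of the components meeting $X_{2k-1}$, let $P_{M+1}=\emptyset$, and put
$$V'_k=\big((V_{2k-1}\cup V_{2k})\setminus P_k\big)\cup P_{k+1}.$$
For $1\leq k<M$ we have $X_{2k+1}\subseteq P_{k+1}\cup X'_{k+1}$, and all neighbors of $P_{k+1}$ lie in $V_{2k}\cup P_{k+1}\cup X'_{k+1}$. So the $V'_k$ and $X'_k$ satisfy (i)--(iii). Each of the $w$ shortened paths from $X_1$ to $X_{2M}$ contains a path from $X'_1$ to $X'_M$ in the new strip. We may therefore take its width to be $\min\{w,M\}\geq w/3$, and its length is $M\geq N/3$.
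\end{proof}

Until Section~\ref{sec:proof}, all strips are solid. We write $y_i$ for the sum of $Y$ over the arcs from $V_i$ to $V_{i+1}$. For $i<j$ we have
\begin{equation}\label{eq:net}
y_j-y_i=\partial Y(V_{[i+1,j]})\leq\sigma(V_{[i+1,j]}).
\end{equation}

\subsection{Gates}

A {\it gate} is an interval $I$ with a balanced orientation of $G_I$. The net flow $y_i$ may be small even when large amounts pass in both directions. The next lemma finds a cut, depending on $f$, at which this cancellation does not occur.

\begin{lemma}\label{lem:gate}
Let $I$ be a gate, let $B\geq0$ be an integer, and let $t\in\R\cup\{\infty\}$. Suppose that at least $3B+1$ cores of $I$ lie in $U_t$, and that $\flux_\tau(G_I)\leq B$ for all $\tau<t$. Then
\begin{itemize}
\item[(i)] $w\leq 6B$;
\item[(ii)] there is a set $L$, consisting of all slices before $I$ and part of $V_I$, such that the arcs of the strip leaving $L$ lie in $G_I$, the flow $Y$ is nonnegative on all of them or nonpositive on all of them, and its sum over them has absolute value at most $B$.
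\end{itemize}
\end{lemma}

\begin{proof}
To each core $X$ of $I$ lying in $U_t$ attach the interval $[\min_Xf,\max_Xf]$. All the endpoints are distinct. If these intervals intersected pairwise, some $U_\tau$ with $\tau<t$ would split all these cores. Its cut would contain at least $6B+2$ non-bridges, giving $\flux_\tau(G_I)>B$ by~(\ref{eq:flux}).

So there are $i<j$ in $I$ and $\tau<t$ such that one of $X_i,X_j$ lies in $U_\tau$ and the other is disjoint from it. Each of the $w$ paths between them crosses the cut of $U_\tau$ in a non-bridge, which proves (i).

Let $L$ consist of the slices before $V_i$, together with those vertices of $V_{[i,j-1]}$ which lie on the same side of $U_\tau$ as $X_i$. Edges from $V_{i-1}$ to $V_i$ end in $X_i\subseteq L$, and edges from $V_{j-1}$ to $V_j$ end in $X_j$. Hence every arc of the strip leaving $L$ lies in $G_I$ and goes from the side of $X_i$ to the side of $X_j$. This proves (ii).
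\end{proof}

Suppose the lemma applies to two disjoint gates which avoid the end slices. Let $L\subset L'$ be the resulting sets, and let $y$ and $y'$ be the sums of $Y$ over the arcs of the strip leaving them. The set $W=L'\setminus L$ contains every slice between the gates. Since $Y$ has one sign on each of the two cuts,
\begin{equation}\label{eq:mass}
\deg^+(\partial_{G[W]}Y)\ \leq\ \sigma(W)+\max\{y,0\}+\max\{-y',0\}.
\end{equation}

\section{Traps}\label{sec:traps}

In this section we work in a fixed solid strip of width $w$. All parameters are nonnegative integers.

\begin{definition}
Let $I=[p,q]$ with $p<q$. An orientation of $G_I$ is an $(A,s,B)$-trap if the following holds. For every generic $f$ on $V_I$ such that the load on $G_I$ is at most $B$, $y_p\leq A$ and $y_{q-1}\geq -A$, we have $\sigma(V_{[p+1,q-1]})\geq s$.
\end{definition}

If $6B<w$, a gate with $3B+2$ slices is an $(A,s,B)$-trap for all $A$ and $s$. Indeed, by Lemma~\ref{lem:gate}(i), no $f$ has load at most $B$.

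\subsection{Twisting an Orientation}

The following lemma is a version of the fact that every class of degree $g-1$ is represented by an orientation~\cite{ABKS,Bac}. It will let us translate the range of net flows to which a trap applies.

\begin{lemma}\label{lem:twist}
Let $I=[p,q]$ avoid the end slices, and let $F$ consist of the edges with at least one end in $V_I$. Let $O$ be an orientation of $F$, and let $t\in\Z$. There are an orientation $O^t$ of $F$, an integer function $\phi$ constant on $V_{p-1}$ and on $V_{q+1}$, and an integer flow $Z$ on $F$, such that
$$\omega_{O^t}=\omega_O+Z+d\phi .$$
Here $Z$ is a sum of $|t|$ unit flows along paths, running from $V_{p-1}$ to $V_{q+1}$ if $t\geq0$ and in the opposite direction otherwise.
\end{lemma}

\begin{proof}
Identify $V_{p-1}$ to one vertex and $V_{q+1}$ to another. Among the integer flows of value $t$ from the first to the second, conserved at all other vertices, minimize $\sum(\omega_O+Z)^2$. Among the minimizers, minimize $\sum|Z|$. If $Z$ were positive along a cycle, subtracting that cycle would decrease $\sum|Z|$ without increasing any $|\omega_O+Z|$. So $Z$ is a sum of $|t|$ simple paths, and these lift to $F$.

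Put $\eta=\omega_O+Z$. Adding a cycle to $Z$ cannot decrease $\sum\eta^2$, so the integer arc weights $\eta+\frac12$ have nonnegative sum on every cycle. Shortest path distances therefore give an integer function $\phi$ with $\eta+d\phi\geq-\frac12$ on every arc. Applying this to both arcs of an edge shows that $\eta+d\phi=\pm\frac12$, which defines $O^t$.
\end{proof}

Suppose an orientation $P$ of a longer interval agrees with $O^t$ on $F$. Let $\widehat P$ be obtained from $P$ by using $O$ on $F$, and extend $\phi$ by constants to the left and to the right. Then $f-\phi$ is generic whenever $f$ is, and
\begin{equation}\label{eq:gauge}
Y_{f-\phi,\widehat P}=Y_{f,P}+Z .
\end{equation}
Adding $Z$ increases each of $y_p,\dots,y_{q-1}$ by $t$ and leaves $\partial Y$ unchanged on $V_I$.

\subsection{Gluing Traps}

\begin{lemma}\label{lem:glue}
Suppose that every interval of $n$ slices carries an $(A,s,B)$-trap, where $s\geq1$ and $\delta=2A+2-s\geq0$. Let $m\geq1$ and $h,A^*,B^*\geq0$ satisfy
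\begin{equation}\label{eq:cond}
A^*+ms-1\leq A+h\delta,\qquad 2A^*+ms-1+h\delta\leq B.
\end{equation}
Then every interval of $m(2h+1)(n+1)+6B^*+5$ slices carries an $(A^*,ms,B^*)$-trap.
\end{lemma}

\begin{proof}
Divide the interval, from left to right, into a gate of $3B^*+1$ slices, $m(2h+1)$ {\it cells} of $n$ slices, and a second gate of $3B^*+1$ slices. Leave one spare slice at each end and between consecutive parts. Group the cells into $m$ consecutive {\it rounds}, and index the cells of each round by $l=-h,\dots,h$ from left to right.

On a cell of index $l$, take an $(A,s,B)$-trap, extend it arbitrarily to the edges leading to the two adjacent spare slices, and apply Lemma~\ref{lem:twist} with $t=l\delta$. Orient all remaining edges outside the gates arbitrarily.

Let $f$ satisfy the hypotheses in the definition of an $(A^*,ms,B^*)$-trap. Suppose, for a contradiction, that the number $S$ of sources outside the two end slices is at most $ms-1$.

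We first bound the load on each cell. Apply Lemma~\ref{lem:gate} to both gates with $t=\infty$, and let $W,y,y'$ be as in~(\ref{eq:mass}). The number $y$ is at most $A^*$ plus the number of sources between the first slice and $W$. Likewise, $-y'$ is at most $A^*$ plus the number of sources between $W$ and the last slice. Hence $\deg^+(\partial_{G[W]}Y)\leq2A^*+S$. The flow $Z$ belonging to any one cell is supported in $G[W]$, so
$$\deg^+\big(\partial_{G[W]}(Y+Z)\big)\leq 2A^*+S+h\delta\leq B.$$
By~(\ref{eq:gauge}) and~(\ref{eq:flux}), the function $f-\phi$ has load at most $B$ on the cell with its untwisted orientation.

Fix a round, and let $u_l$ and $v_l$ be the first and last net flows $y_i$ inside its cell of index $l$. By the trap property, that cell contains at least $s$ sources provided that
\begin{equation}\label{eq:window}
u_l+l\delta\leq A\qquad\hbox{and}\qquad v_l+l\delta\geq-A .
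\end{equation}
By~(\ref{eq:net}) and~(\ref{eq:cond}), every $y_i$ satisfies $|y_i|\leq A^*+S\leq A+h\delta$. So the second inequality in~(\ref{eq:window}) holds for $l=h$. Take the least $l$ for which it holds. If $l=-h$, the first inequality holds too.

If $l>-h$, then $v_{l-1}+(l-1)\delta\leq-A-1$. Either there are at least $s$ sources between the cuts defining $v_{l-1}$ and $u_l$, or~(\ref{eq:net}) gives
$$u_l+l\delta\leq (-A-1)+(s-1)+\delta=A .$$
In every case the round, together with the spare slices between its cells, contains at least $s$ sources. Thus $S\geq ms$, a contradiction.
\end{proof}

Put $s_0=\max\{1,\lfloor w/193\rfloor\}$, so that $s_0\geq w/386$.

\begin{theorem}\label{thm:trap}
For every $k\geq s_0$ there is an $n\leq 5\cdot10^4\,k^2/s_0$ such that every interval of $n$ slices carries a $(k,k,k)$-trap.
\end{theorem}

\begin{proof}
Let $s_i=2^is_0$ and $A_i=(3^i+3\cdot2^i)s_0$. We first find $n_i$ such that every interval of $n_i$ slices carries an $(A_i,s_i,8A_i)$-trap.

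If $w\geq193$, then $6\cdot8A_0=192s_0<w$, so a gate with $n_0=96s_0+2$ slices will do. If $w<193$, start from a gate with two slices, which is a $(0,1,0)$-trap. Lemma~\ref{lem:glue} with $m=1$, $h=0$ gives a $(0,1,12)$-trap on $80$ slices. A second application with $m=1$, $h=4$ gives a $(4,1,32)$-trap on $n_0=926$ slices.

For the inductive step take $m=2$ and $h=1$. Since $A_{i+1}=3A_i-3s_i$, the conditions~(\ref{eq:cond}) read
$$3A_i-s_i-1\leq3A_i-s_i+2,\qquad 8A_i-5s_i+1\leq8A_i ,$$
and both hold. We obtain $n_{i+1}=6n_i+48A_{i+1}+11$, and hence
$$\frac{n_i}{6^i}\leq n_0+\sum_{j\geq1}\frac{48A_j+11}{6^j}\leq 1100\,s_0 .$$

Now take the least $i$ with $3^is_0\geq2k$, so that $3^is_0\leq6k$. Apply Lemma~\ref{lem:glue} once more, with $h=0$, $m=\lceil k/s_i\rceil$ and $A^*=B^*=k$. The conditions~(\ref{eq:cond}) hold because $k+ms_i\leq2k+s_i\leq A_i$. Since $ms_i\geq k$, the result is a $(k,k,k)$-trap. Its length is at most
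$$1101\,(3^ik+6^is_0)+6k+5\ \leq\ 1101\cdot\frac{42k^2}{s_0}+11k\ \leq\ 5\cdot10^4\,\frac{k^2}{s_0}.$$
\end{proof}

\section{Special Divisors on Graphs with Strips}\label{sec:special}

Fix an integer $a\geq1$. We look for an orientation $O$ and a divisor $z\geq0$ of large degree such that $r(D_O-z)\geq a-1$. Call a strip {\it narrow} if $w\leq26a$ and {\it wide} otherwise. In both cases we follow the sets $U_\tau$ as $\tau$ increases, and stop before the chips of $z$ can make the flow large.

\subsection{Narrow Strips}

\begin{theorem}\label{thm:narrow}
Suppose that $G$ contains disjoint narrow solid strips of total area $\alpha$, each of area at least $10^{10}a^2$. Then there are $O$ and $z\geq0$ with $\deg(z)\geq10^{-10}\alpha/a$ and $r(D_O-z)\geq a-1$.
\end{theorem}

\begin{proof}
Since $5a\geq s_0$, Theorem~\ref{thm:trap} provides $(5a,5a,5a)$-traps. A {\it half} is such a trap with a gate of $9a$ slices on each side. A {\it block} consists of two halves with one slice between them. Its length is at most
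$$36a+1+2\cdot5\cdot10^4\cdot25a^2\cdot\frac{386}{w}\leq\frac{10^9a^2}{w}.$$
So a strip of area $wN$ contains at least $10^{-10}wN/a^2$ disjoint blocks avoiding its end slices. Let $z$ have $a$ chips in the middle slice of each block, and orient all remaining edges of $G$ arbitrarily.

By Lemma~\ref{lem:rank}, it suffices to rule out a generic $f$ with $\deg^+(\partial Y-z)\leq a-1$. Such an $f$ satisfies
\begin{equation}\label{eq:budget}
\sigma(R)\leq a-1+z(R)\qquad\hbox{for every }R\subseteq V(G).
\end{equation}
Let $t$ be least such that, in some half, each of the two gates has at least $6a+1$ cores contained in $U_t$. Let $\mathcal H$ be such a half, and let $\mathcal B$ be its block. We claim that $\flux_\tau(\mathcal B)\leq2a$ for all $\tau<t$.

Fix $\tau<t$, and call a core {\it empty} if it is disjoint from $U_\tau$. Every half has a gate with at most $6a$ cores contained in $U_\tau$. If the half has no empty core, then $U_\tau$ splits at least $3a$ cores of that gate, and the flux in the gate is at least $a$ by~(\ref{eq:flux}).

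Call a block other than $\mathcal B$ {\it sealed} if both its halves have empty cores, say $X_i$ and $X_j$ with $i<j$. Otherwise call it {\it open}. Let $R$ be obtained from $U_\tau$ by deleting $V_{[i,j-1]}$ for each sealed block. By Definition~\ref{def:strip}, no edge joins $R$ to $U_\tau\setminus R$. Moreover, $R$ contains none of the chips of $z$ in sealed blocks. If there are $k$ open blocks, then~(\ref{eq:budget}) gives
$$\flux_\tau(\mathcal B)+ka\ \leq\ \partial Y(R)\ \leq\ a-1+(k+1)a .$$
This proves the claim.

We may now apply Lemma~\ref{lem:gate} with $B=2a$ to both gates of $\mathcal H$. The resulting set $W$ lies in $\mathcal H$, so $\sigma(W)\leq a-1$ by~(\ref{eq:budget}). Also $|y|,|y'|\leq2a$. By~(\ref{eq:mass}) and~(\ref{eq:flux}), the load on the trap of $\mathcal H$ is at most $5a$. Its first net flow is at most $y+\sigma(W)\leq3a$, and its last is at least $y'-\sigma(W)\geq-3a$. Hence the trap contains at least $5a$ sources, contradicting $\sigma(W)\leq a-1$.
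\end{proof}

\subsection{Wide Strips}

Here we use the bound on the number of important cuts, due to Marx~\cite{Mar} and to Chen, Liu and Lu~\cite{CLL}; see~\cite[Section 8.2]{Cyg} for the edge version. We need it in the following form.

\medskip
\noindent{\it Let $F$ be a connected multigraph, $\Omega$ a nonempty set of vertices, $x\notin\Omega$ a vertex, and $k\geq1$. There is a family of at most $4^k$ vertex sets $U'$, each disjoint from $\Omega$ and with $\cut_F(U')\leq k$, such that every connected set $U\ni x$ disjoint from $\Omega$ with $\cut_F(U)\leq k$ is contained in a member of the family.}
\medskip

\begin{lemma}\label{lem:sparse}
Let $F$ be a connected multigraph containing $w$ edge-disjoint paths which start in $\Omega$ and end in a set $X$ disjoint from $\Omega$. Put $\pi=24^{-24}$. There is a divisor $z\geq0$ supported on $X$, of degree at least $\pi w/2$, such that every connected set $U$ disjoint from $\Omega$ satisfies
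$$z(U)\leq\max\{1,\cut_F(U)/12\}.$$
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_w\in X$ be the ends of the paths, listed with repetition. Select each index independently with probability $\pi$. Call a selected index $i$ {\it bad} if some connected $U\ni x_i$, disjoint from $\Omega$, contains $x_j$ for more than $\max\{1,\cut_F(U)/12\}$ selected indices $j$.

If such a set has $\cut_F(U)=k$, then at least $k/24$ of these indices differ from $i$. The set lies in one of at most $4^k$ sets $U'$, which do not depend on the selection. Since the paths are edge-disjoint, each $U'$ contains $x_j$ for at most $k$ indices $j$. Given that $i$ is selected, it is therefore bad with probability at most
$$\sum_{k\geq1}4^k\,2^k\,\pi^{k/24}=\sum_{k\geq1}3^{-k}=\frac12 .$$
So for some selection, at least $\pi w/2$ indices are selected and not bad. Let $z$ be the sum of the corresponding vertices.
\end{proof}

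\begin{theorem}\label{thm:wide}
Suppose that $G$ contains disjoint wide solid strips of total area $\alpha>0$. Then there are $O$ and $z\geq0$ with $\deg(z)\geq10^{-36}\alpha/a$ and $r(D_O-z)\geq a-1$.
\end{theorem}

\begin{proof}
A wide strip has $N\geq w>26a$, so it contains at least $N/(52a)$ disjoint intervals of $24a+2$ slices. For each such interval $I=[p,q]$, all its cores lie in one $2$-edge-connected component $F$ of $G_I$. So do the $w$ paths between any two of them. Give $F$ a balanced orientation, and apply Lemma~\ref{lem:sparse} with $\Omega=X_p$ and $X=X_q$. Let $z$ be the sum of the resulting divisors, and orient the remaining edges arbitrarily. Then $\deg(z)\geq\pi\alpha/(104a)\geq10^{-36}\alpha/a$.

Let $f$ be generic. A {\it piece} at level $\tau$ is a component of the subgraph induced by $U_\tau$ in one of the graphs $F$. Let $t$ be the first level at which some piece meets more than $12a$ slices. Only one vertex is added at level $t$, so every piece at that level meets at most $24a+1$ consecutive slices. In particular, no piece meets both end cores of its interval.

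Let $U$ be a piece at level $t$. It is a nonempty proper subset of $V(F)$, so $\inn_F(U)\geq\max\{1,\cut_F(U)/6\}$. If $z(U)>0$, then $U$ avoids $X_p$, and Lemma~\ref{lem:sparse} applies to it. Hence $\inn_F(U)-z(U)\geq0$ for every piece, and $\inn_F(U)-z(U)\geq a$ whenever $\cut_F(U)\geq12a$.

A piece meeting more than $12a$ slices meets at least $12a$ cores. If it contains none of them entirely, its cut has at least $12a$ edges. If it contains one entirely, its cut has at least $w>12a$ edges, because it avoids one of the end cores. Summing over all pieces and using~(\ref{eq:flux}), we get
$$\deg^+(\partial Y-z)\ \geq\ \flux_t(G)-z(U_t)\ \geq\ \sum_U\big(\inn_F(U)-z(U)\big)\ \geq\ a .$$
Lemma~\ref{lem:rank} completes the proof.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=10^{-38}$, and let $a\leq b$ be the numbers $r+1$ and $g-d+r$ in increasing order. Every strip has length at least $10^{19}$. By Lemma~\ref{lem:solid}, we may replace the strips by solid ones, each of area at least $10^{37}a^2$, with total area at least $10^{37}ab$.

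Either the narrow strips or the wide strips account for at least half of this area. So Theorem~\ref{thm:narrow} or Theorem~\ref{thm:wide} gives a divisor of rank at least $a-1$ and degree at most $g-1-b$. Adding chips, we obtain a divisor $D$ of degree $g-1+a-b$ with $r(D)\geq a-1$.

If $a=r+1$, then $D$ is the required divisor. Otherwise $b=r+1$. In that case $K-D$ has degree $d$, and its rank is at least $b-1$ by~(\ref{eq:RR}).
\end{proof}

\section{Examples}\label{sec:examples}

In the first two examples, $r\geq0$ and $d$ are integers.

\begin{example}\label{ex:product}
Let $H$ be a connected graph on $w\geq2$ vertices, with average degree $\Delta$. Let $G$ be any subdivision of the Cartesian product of $H$ with a path on $N\geq w$ vertices. Then $G$ has a divisor of degree $d$ and rank at least $r$ whenever $(r+1)(g-d+r)\leq2cg/\Delta$.
\end{example}

\begin{proof}
Before subdivision, the copies of $H$ are the slices and the cores of a strip of area $wN$. The genus is $N|E(H)|-w+1\leq\Delta wN/2$.
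\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:grid}]
The grid is a product of two graphs, each a path or a cycle, on $m\leq n$ vertices. Its genus is at most $mn+1$. We may assume $g-d+r\geq1$. Then $g\geq5/c$, so $m\geq2$ and $n\geq4$. Any $n-1$ consecutive copies of the smaller factor form a strip of width $\min\{m,n-1\}$. Its area is at least $mn/4\geq g/5$, and it persists under subdivision.
\end{proof}

In the plane, the separation conditions of Definition~\ref{def:strip} hold automatically for nested cycles.

\begin{example}
Let $G$ be a plane graph with $N$ disjoint nested cycles, and with $w$ edge-disjoint paths from the innermost cycle to the outermost, where $2\leq w\leq N$. Then $G$ has a divisor of degree $d$ and rank at least $r$ whenever $(r+1)(g-d+r)\leq c\,wN$. In particular, it has a divisor of degree $g-1$ and rank at least $\lfloor\sqrt{c\,wN}\rfloor-1$.
\end{example}

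\begin{proof}
Let $X_i$ be the vertex set of the $i$th cycle. For $i<N$, let $V_i$ consist of $X_i$ and the vertices lying strictly between the $i$th and $(i+1)$st cycles, and let $V_N=X_N$. By the Jordan curve theorem this is a strip, and the given paths can be shortened to lie in it.
\end{proof}

The method needs a number of disjoint connected separators proportional to the flow which a gate must control. General graphs need not contain so many, and we do not obtain Brill-Noether existence for them, even up to a constant factor.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{AM} O. Amini and M. Manjunath. Riemann-Roch for sub-lattices of the root lattice $A_n$. {\em Electron. J. Combin.}, 17, 2010.

\bibitem{ABKS} Y. An, M. Baker, G. Kuperberg and F. Shokrieh. Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem. {\em Forum Math. Sigma}, 2, 2014.

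\bibitem{AB} A. Asadi and S. Backman. Chip-firing and Riemann-Roch theory for directed graphs. arXiv:1012.0287.

\bibitem{AR} S. Atanasov and D. Ranganathan. A note on Brill-Noether existence for graphs of low genus. {\em Michigan Math. J.}, 67:175--198, 2018.

\bibitem{Bac} S. Backman. Riemann-Roch theory for graph orientations. {\em Adv. Math.}, 309:655--691, 2017.

\bibitem{Bak} M. Baker. Specialization of linear systems from curves to graphs. {\em Algebra Number Theory}, 2:613--653, 2008.

\bibitem{BN} M. Baker and S. Norine. Riemann-Roch and Abel-Jacobi theory on a finite graph. {\em Adv. Math.}, 215:766--788, 2007.

\bibitem{CLL} J. Chen, Y. Liu and S. Lu. An improved parameterized algorithm for the minimum node multiway cut problem. {\em Algorithmica}, 55:1--13, 2009.

\bibitem{CM} K. Christ and Q. Ma. Bounding the number of graph refinements for Brill-Noether existence. arXiv:2304.07405.

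\bibitem{CDPR} F. Cools, J. Draisma, S. Payne and E. Robeva. A tropical proof of the Brill-Noether theorem. {\em Adv. Math.}, 230:759--776, 2012.

\bibitem{Cyg} M. Cygan, F. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. {\em Parameterized Algorithms}. Springer, 2015.

\bibitem{DSW} J. van Dobben de Bruyn, H. Smit and M. van der Wegen. Discrete and metric divisorial gonality can be different. {\em J. Combin. Theory Ser. A}, 189, 2022.

\bibitem{Man} M. Manjunath. Asymptotic Brill-Noether existence at the half-canonical degree: energy pairing, Cheeger inequality and covering radii. arXiv:2607.15213.

\bibitem{Mar} D. Marx. Parameterized graph separation problems. {\em Theoret. Comput. Sci.}, 351:394--406, 2006.

\bibitem{Pf1} N. Pflueger. Special divisors on marked chains of cycles. arXiv:1603.07364.

\bibitem{Pf2} N. Pflueger. (Hurwitz-)Brill-Noether general marked graphs via the Demazure product. arXiv:2201.12316.

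\bibitem{Sey} P. D. Seymour. Nowhere-zero 6-flows. {\em J. Combin. Theory Ser. B}, 30:130--135, 1981.

\end{thebibliography}

\end{document}
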